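\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\D}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\R}{\mathcal R}
\newcommand{\bV}{\mathbf V}

\title{A Poisson vertex bracket in two variables without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that a Poisson vertex bracket on the algebra of differential
polynomials in two variables need not admit a quantization. The
counterexample recently found by Khan requires six variables. Ours is
the bracket of hydrodynamic type on the orbit space of the symmetry
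group of the regular heptagon. We prove that any quantization of it
contains a Virasoro field and inherits a sign symmetry. We then
evaluate the Jacobi identity on a Verma module and find two
incompatible equations for the central charge. A counterexample in $N$
variables follows for every $N\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Poisson vertex algebras are the classical limits of vertex algebras.
If a vertex algebra over $\C[[h]]$ is commutative modulo $h$, then its
$\la$-bracket has the form
\begin{equation*}
  [a_\la b]=h\{a_\la b\}+O(h^2),
\end{equation*}
and $\{\cdot\,_\la\,\cdot\}$ is a Poisson vertex bracket on the
underlying commutative differential algebra. The vertex algebra is
called a quantization of this bracket. The Virasoro algebra, the
affine vertex algebras and the $W$-algebras are familiar examples.

For ordinary Poisson brackets on a polynomial algebra a quantization
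always exists, by Kontsevich's theorem \cite{kon}. The corresponding
question for vertex algebras was raised by Beilinson and Drinfeld
\cite[\S0.9]{bd}, and a chiral formality conjecture was formulated by
Tamarkin \cite{tam}. Formal deformations of vertex algebras were
introduced by Li \cite{li}. The cohomology which governs them is due
to Bakalov, De Sole, Heluani and Kac (see \cite{bdhk} and \cite{bdk}),
and an obstruction theory for quantizations was developed by Butson
and Nair \cite{bn}.

Very recently Khan \cite{khan} constructed, for each $N\ge6$, a bracket
on the differential polynomials in $N$ variables which has no
quantization. His construction uses three $\mathfrak{sl}_2$ currents,
a stress tensor and two auxiliary fields, and he expects the bound
$N\ge6$ to be an artifact of it. One is thus led to ask whether every
bracket in a small number of variables can be quantized.

We answer this question for all $N\ge2$. Consider the brackets
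\begin{equation}\label{dih}
  \{T_\la T\}=(\p+2\la)T,\quad
  \{T_\la W\}=(\p+k\la)W,\quad
  \{W_\la W\}=(\p+2\la)T^{k-1}
\end{equation}
on the differential polynomials in $T$ and $W$. Our main result
(Theorem \ref{main}) is that \emph{for $k=7$ the bracket
\eqref{dih} has no quantization}, and that this remains so after
adjoining any number of commuting Virasoro variables. No grading,
symmetry or vacuum is required of the quantization. We do not settle
the case of a single variable.

The bracket \eqref{dih} is a natural one. It comes from the flat metric
on the orbit space of the dihedral group of order $2k$ (see
\cite{dub}), and for $k=3$ it is quantized by Zamolodchikov's algebra
$W_3$ \cite{zam}. The closest earlier work on its quantization is the
computer search for $W$-algebras with two generators in \cite{bfk} and
\cite{kw}. There it was found that an algebra with primary generator of
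weight $7$ closes only for central charge $-25/2$, and then only modulo
null fields. These calculations point to our result, but they do not
imply it. They start from a conformal algebra with a primary generator
and a non-degenerate two-point function, whereas a quantization of
\eqref{dih} comes with neither, and its central charge may well be
degenerate. We make no use of them.

Our proof has two parts. We first show that the missing structure is
always present: after a change of variables a quantization is graded
by a Virasoro field, and $W\mapsto-W$ is an automorphism. This part
works for all odd $k\ge5$ and all central charges. We then avoid
computing the operator product of $W$ with itself, which involves
fields of weight up to $2k-1$. Instead we let the commutators of the
modes of $W$ act on a highest weight vector of variable weight $\D$.
Only the first three levels of the Verma module are needed. The Jacobi
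identity expresses both $p(\D+1)$ and $p(\D+2)$ in terms of $p(\D)$,
for a certain non-zero polynomial $p$, and for $k=7$ the two
expressions contradict each other.

The sections are arranged as follows. Section~2 contains the
definitions and the facts from deformation theory which we use. The
Virasoro field is constructed in Section~3, where we also reduce the
case of $N$ variables to the case of two, and the symmetry is lifted in
Section~4. In Section~5 we derive the equations on the Verma module,
and in Section~6 we prove that they have no solution for $k=7$. In the
last section we compare them with what is known for $k=3$ and $k=5$.

\section{Quantization of Poisson vertex algebras}
In this section we fix our terminology and introduce the examples. We
work over $\C$ and refer to \cite{kac} for the basic identities of
vertex algebras.

Let $B$ be an algebra of differential polynomials in finitely many
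variables, with derivation $\p$. A \emph{bivector} on $B$ is a
$\la$-bracket which satisfies sesquilinearity, skew-symmetry and the
Leibniz rule; it is determined by its values on the variables. It is a
\emph{Poisson vertex bracket} if it also satisfies the Jacobi identity.
Both in Poisson vertex algebras and in vertex algebras we write
$a_{(n)}b/n!$ for the coefficient of $\la^n$ in the bracket of $a$ and
$b$.

\begin{dfn}
A \emph{quantization} of a Poisson vertex bracket on $B$ is a
compatible system of $\C[h]$-linear vertex algebra structures on the
spaces $B[h]/(h^n)$, with translation operator $\p$, which reduces to
the commutative structure of $B$ modulo $h$ and satisfies
$[a_\la b]=h\{a_\la b\}\bmod h^2$. No vacuum axiom is imposed. We
regard it as a structure on $V=B[[h]]$. A \emph{change of variables} is
a $\C[[h]]$-linear automorphism of $B[[h]]$ which commutes with $\p$
and is the identity modulo $h$.
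\end{dfn}

This is the definition of \cite{khan}. A bivector $P$ is a
\emph{cocycle} if $\{\cdot\,_\la\,\cdot\}+\epsilon P$ satisfies the
Jacobi identity modulo $\epsilon^2$. Every derivation $Y$ of the
algebra $B$ which commutes with $\p$ gives a cocycle
\begin{equation*}
  (\delta Y)_\la(a,b)=\{Ya_\la b\}+\{a_\la Yb\}-Y\{a_\la b\}.
\end{equation*}

The normally ordered product and the $\la$-bracket of a quantization
can be combined into one binary chiral operation
$m=m_0+hm_1+h^2m_2+\cdots$ (see \cite[Thm.~6.12]{bdhk}). The
coefficient of $h^i$ in the $\la$-bracket is called the \emph{symbol}
of $m_i$, and $d=[m_0,\cdot\,]$ is the differential on chiral cochains.
We need the following facts; see \cite[Thm.~6.8]{bdk} and
\cite[\S2.3]{khan}.

\begin{prp}\label{std}
Let $m$ and $m'$ be quantizations of the same bracket.
\begin{enumerate}
\item If $m=m'\bmod h^n$, then $d(m_n-m_n')=0$ and the symbol of
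$m_n-m'_n$ is a bivector. It is zero if $n=1$ and a cocycle if $n\ge2$.
\item A $d$-closed binary operation whose symbol is zero equals $dE$
for some $\C[\p]$-linear map $E:B\to B$.
\item The change of variables $1+h^nE$ replaces $m_n$ by $m_n-dE$. For
$n\ge2$ and $Y$ as above, the change of variables $\exp(h^{n-1}Y)$ adds
to $m_n$ the operation $[Y,m_1]$, whose symbol is $-\delta Y$. Neither
of them alters $m_0,\dots,m_{n-1}$.
\end{enumerate}
\end{prp}

From now on $k\ge5$ is an odd integer and $\ka=k-1$. We denote by $A$
the algebra of differential polynomials in $T$ and $W$, with the
bracket \eqref{dih}. To see that the Jacobi identity holds, take two
variables $J_\pm$ with $\{J_{\pm\,\la}J_\mp\}=\la$ and
$\{J_{\pm\,\la}J_\pm\}=0$, and put
\begin{equation*}
  T=J_+J_-,\qquad W=\tfrac1k(J_+^k+J_-^k).
\end{equation*}
These two polynomials are algebraically independent, so all their
derivatives are independent as well, and their brackets are given by
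\eqref{dih}.

For $N\ge2$ we let $B$ be the Poisson vertex algebra obtained from $A$
by adjoining variables $S_1,\dots,S_{N-2}$, with
$\{S_{i\,\la}S_i\}=(\p+2\la)S_i$ and all other new brackets of
variables equal to zero. We give $T$ and the $S_i$ weight $2$, $W$
weight $k$ and $\p$ weight $1$. Then $B=\bigoplus B_r$ with $B_r$
finite-dimensional, $B_0=\C$ and $B_1=0$. The element
$\om=T+\sum S_i$ satisfies $\om_{(0)}=\p$ and $\om_{(1)}=L_0$, where
$L_0$ is multiplication by $r$ on $B_r$.

We write $\R$ for the algebra of differential polynomials in $T$ alone.
For $n\ge1$ the derivation $L_n=T_{(n+1)}$ acts on it as
\begin{equation}\label{tri}
  L_n=2(n+1)!\,T\frac{\p}{\p T^{(n)}}+\text{terms in }
  \frac{\p}{\p T^{(j)}}\text{ with }j>n .
\end{equation}
Hence an element of $\R[T^{-1}]$ which is killed by all $L_j$ with
$j>n$ depends only on $T,\dots,T^{(n)}$.

\section{The conformal structure of a quantization}
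In this section we lift $\om$ to an arbitrary quantization of $B$. The
use of a Virasoro element to control cohomology follows \cite{bdk}.

\begin{lma}\label{der}
Let $X$ be a derivation of the product and the bracket of $B$ which
commutes with $\p$. Then $X=b_{(0)}$ for some $b\in B$. If $X$ preserves
weights, then $X=0$.
\end{lma}
\begin{proof}
We may assume that $X$ raises weights by a fixed integer $s$. Put
$a=X\om$, so that $[X,\om_{(n)}]=a_{(n)}$. For $n=0$ and $n=1$ this
gives $a_{(0)}=0$ and $a_{(1)}=-sX$. By skew-symmetry,
\begin{equation*}
  0=a_{(0)}\om=\p\bigl((s+1)a+\p a'\bigr)
\end{equation*}
for some $a'\in B$. Since $B_1=0$, it follows that $a\in\C+\p B$. If
$a$ is a constant plus $\p b$, then $sX=b_{(0)}$. This settles the case
$s\ne0$.

Let $s=0$. Then $X$ restricts to a derivation of the product
$\frac12x_{(1)}y$ on $B_2$. This algebra is spanned by the orthogonal
idempotents $T,S_1,\dots,S_{N-2}$, so $X$ kills $B_2$. Write
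$XW=\beta W+f$, where $f$ does not involve $W$. Then $f$ is killed by
the operators $(S_i)_{(1)}$, so that $f\in\R$, and by all $L_n$ with
$n\ge1$, so that $f\in\C[T]$. As $f$ has odd weight, $f=0$. Applying $X$
to $\{W_\la W\}$ now gives $\beta=0$.
\end{proof}

We put $V_r=B_r[[h]]$. A quantization will be called \emph{conformal}
if $(V_r)_{(n)}V_s\subset V_{r+s-n-1}$ for all $r,s,n$, and if there is
an element $\hat\om\in V_2$ with $\hat\om_{(0)}=h\p$ and
$\hat\om_{(1)}=hL_0$.

\begin{prp}\label{conf}
Every quantization of $B$ becomes conformal after a change of
variables. A conformal quantization has a vacuum, which spans $V_0$.
\end{prp}
\begin{proof}
The first non-zero coefficient of a derivation of $V$ is a derivation
of the kind considered in Lemma \ref{der}. Let $\hat\om$ be any lift of
$\om$. If the derivation $h^{-1}\hat\om_{(0)}-\p$ has leading term
$h^nb_{(0)}$, we replace $\hat\om$ by $\hat\om-h^nb$. In the limit we
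get $\hat\om_{(0)}=h\p$. The operator $H=h^{-1}\hat\om_{(1)}$ then
satisfies $H=L_0\bmod h$, $[H,\p]=\p$ and
\begin{equation}\label{ham}
  H(a_{(n)}b)=(Ha)_{(n)}b+a_{(n)}Hb-(n+1)a_{(n)}b .
\end{equation}

Suppose that $H$ preserves weights modulo $h^n$, where $n\ge1$, and let
$E_s$ be the part of its $h^n$-coefficient which raises weights by $s$.
Each $E_s$ commutes with $\p$. Conjugation by
$1+h^n\sum_{s\ne0}E_s/s$ removes all $E_s$ with $s\neq0$. After a change
of variables we may therefore assume that $H$ preserves each $V_r$.

Now $H-r$ is divisible by $h$ on $V_r$ and invertible on $V_s$ for
$s\ne r$. Hence \eqref{ham} implies that
$(V_r)_{(n)}V_s\subset V_{r+s-n-1}$. This means that $L_0$ also
satisfies \eqref{ham}, so $H-L_0$ is a derivation which preserves
weights. By Lemma \ref{der} it is zero. Finally we replace $\hat\om$ by
its component of weight $2$.

Let $e$ generate $V_0$. Since $\p e=0$, the element $e$ has zero
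bracket with everything. We rescale it so that $e_{(-1)}e=e$. By
quasi-associativity $e_{(-1)}$ is an idempotent operator. It is the
identity modulo $h$, hence it is the identity, and $e$ is a vacuum.
\end{proof}

The extra variables can now be removed by passing to a commutant, as in
\cite{fz}.

\begin{prp}\label{red}
If $B$ has a quantization, then so does $A$.
\end{prp}
\begin{proof}
Let $V$ be a conformal quantization of $B$. The element $\sum S_i$ is
an idempotent for the product $\frac12x_{(1)}y$ on $B_2$, and
multiplication by it has eigenvalues $0$ and $1$. By Hensel's lemma it
lifts to $S\in V_2$ with $S_{(1)}S=2hS$. Skew-symmetry gives
$S_{(0)}S=h\p S$. Therefore the operators $K_0=h^{-1}S_{(1)}$ and
$K_{-1}=h^{-1}S_{(0)}$ satisfy $[K_0,K_{-1}]=K_{-1}$.

Modulo $h$ the operator $K_0$ measures the weight in the variables
$S_i$, and $K_{-1}$ differentiates these variables only. Decompose
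$V_r=\bigoplus_jV_r^j$ according to the eigenvalue $j$ of $K_0$ modulo
$h$. Then $K_{-1}$ maps $V_r^j$ to $V_{r+1}^{j+1}$. The eigenvalue $1$
does not occur, so $K_{-1}$ kills $V_r^0$. For $j>0$ it is injective on
$V_r^j$, because it is so modulo $h$. Hence the kernel of the
derivation $K_{-1}$ is the completion of $\bigoplus V^0_r$. It is a
vertex subalgebra which reduces to $A$ modulo $h$. Since $A$ is the sum
of $\C$ and a free graded $\C[\p]$-module, lifting a basis identifies
this subalgebra with $A[[h]]$, compatibly with $\p$.
\end{proof}

\section{The symmetry $W\mapsto-W$}
From here on $B=A$. Let $\sg$ be the automorphism of $A$ which fixes
$T$ and sends $W$ to $-W$. Our aim in this section is to lift $\sg$ to
any conformal quantization. The possible failures are measured by
cocycles which are odd under $\sg$. We call a bivector
\emph{homogeneous} if it has the same weight as the bracket
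\eqref{dih}, where $\la$ has weight $1$.

\begin{lma}\label{cov}
Let $Q$ be a homogeneous cocycle on $A[T^{-1}]$ such that
$Q_\la(T,T)=Q_\la(T,W)=0$ and $Q_\la(W,W)$ is linear in $W$ and its
derivatives. Then $Q=0$.
\end{lma}
\begin{proof}
We use Fourier modes. Substitute
$T=\frac12+\sum\tau_te^{-tz}$ and $W=\sum W_te^{-tz}$, with $\p=d/dz$,
and expand in powers of $\tau$. The bracket becomes
\begin{equation*}
  \{\tau_l,\tau_m\}=l\,\delta_{l+m,0}+(l-m)\tau_{l+m},\qquad
  \{\tau_l,W_m\}=(\ka l-m)W_{l+m},
\end{equation*}
and
\begin{equation*}
  Q(W_l,W_m)=s(l,m)W_{l+m}+\sum_ts_1(l,m,t)\,\tau_tW_{l+m-t}+O(\tau^2).
\end{equation*}
Here $s$ and $s_1$ are polynomials, antisymmetric in $l$ and $m$. Since
$Q_\la(W,W)$ has weight $2k-1$ and $k$ is odd, they contain only terms
of even degree.

At $\tau=0$ the cocycle identity for $(\tau_{-t},W_l,W_m)$ reads
\begin{equation}\label{s1}
  t\,s_1(l,m,t)=(\ka t+l)s(l-t,m)+(\ka t+m)s(l,m-t)-(\ka t+l+m)s(l,m).
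\end{equation}
In the cocycle identity for $(W_l,W_m,W_n)$ we take the coefficient of
$W_iW_j$ at $\tau=0$, where $i+j=l+m+n$. This gives
\begin{equation}\label{s2}
  \sum_{\operatorname{cycl}(l,m,n)}\bigl((\ka i-kn)\,s_1(l,m,i-n)
  +(\ka j-kn)\,s_1(l,m,j-n)\bigr)=0 .
\end{equation}
These are identities between polynomials, and they respect degrees. We
may therefore assume that $s$ is homogeneous of even degree $D\ge2$.
Note that then $s(1,-1)=0$.

Put $n=i=0$ in \eqref{s2} and use \eqref{s1}. The terms in $s(l,m)$
cancel, leaving
\begin{equation*}
  k^2s(1,0)\,(m-l)\bigl((l+m)^D-l^D-m^D\bigr)=0 .
\end{equation*}
Hence $s(1,0)=0$, and \eqref{s1} gives $s_1(l,0,t)=\ka\,s(l,-t)$. For
$n=0$ and arbitrary $i$, equation \eqref{s2} is now $\ka(k+1)$ times
\begin{equation*}
  l\bigl(s(l-i,m)+s(l-j,m)\bigr)+m\bigl(s(l,m-i)+s(l,m-j)\bigr)
  -(l+m)s(l,m)=0 .
\end{equation*}
With $l=1$, $m=-1$ and $j=-i$ this says that $s(1,-1+i)=-s(1,-1-i)$. So
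the set of zeros of $u\mapsto s(1,u)$ is stable under $u\mapsto-2-u$.
By antisymmetry its non-zero elements are also stable under
$u\mapsto1/u$. It contains $0$, hence it contains
$-\frac12,-\frac23,-\frac34,\dots$, and therefore $s=0$.

Suppose that the expansion of $Q$ starts in order $r\ge1$ in $\tau$. In
order $r-1$, the cocycle identity for $(\tau_{-t},W_l,W_m)$ says that
this initial term is killed by $t\,\p/\p\tau_t$ for all $t$. Its
coefficients are polynomials in the mode numbers, so they vanish. Thus
all Taylor coefficients of $Q$ at $T=\frac12$ are zero, and $Q=0$.
\end{proof}

\begin{lma}\label{odd}
Let $P$ be a homogeneous cocycle on $A$ which is odd under $\sg$, and
suppose that $P_\la(T,W)$ is divisible by $\la^2$. Then $P=\delta Y$,
where $YT=0$ and $YW$ is an element of $\R$ of weight $k$.
\end{lma}
\begin{proof}
By weight and parity, $P_\la(T,T)=0$, the value $P_\la(W,W)$ is linear
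in $W$, and
\begin{equation*}
  P_\la(T,W)=\sum_{n\ge1}\frac{\la^{n+1}}{(n+1)!}\,p_n,\qquad p_n\in\R .
\end{equation*}
The cocycle identity for $(T,T,W)$ gives
$L_mp_n-L_np_m=(m-n)p_{m+n}$. We claim that $p_n=L_ny$ for all $n\ge1$,
for some $y\in\R[T^{-1}]$ of weight $k$. Let $n$ be the largest index
with $p_n\ne0$. Then $L_mp_n=0$ for $m>n$, so $p_n$ depends only on
$T,\dots,T^{(n)}$. By \eqref{tri} there is an element $y'$ of
$\R[T^{-1}]$, depending on the same variables, with $L_ny'=p_n$.
Subtracting $L_my'$ from each $p_m$ lowers the largest index, and the
claim follows by induction.

Define $Y$ on $A[T^{-1}]$ by $YT=0$ and $YW=y$. Then Lemma \ref{cov}
applies to $P-\delta Y$, so that $P=\delta Y$. It remains to show that
$y\in\R$. We know that
\begin{equation}\label{poly}
  (\delta Y)_\la(W,W)=\{W_\la y\}-\{W_{-\la-\p}\,y\}
\end{equation}
is polynomial, where
\begin{equation*}
  \{W_\la y\}=\sum_j\frac{\p y}{\p T^{(j)}}(\la+\p)^j(k\la+\ka\p)W .
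\end{equation*}
If $y\notin\R$, let $r$ be the largest index for which
$\p y/\p T^{(r)}\notin\R$. Write $w$ for $\p$ acting on $W$ alone.
Modulo polynomials, the part of \eqref{poly} of degree $r+1$ in $\la$
and $w$ is
\begin{equation*}
  \frac{\p y}{\p T^{(r)}}
  \bigl((\la+w)^r(k\la+\ka w)+(-\la)^r(k\la+w)\bigr)W .
\end{equation*}
The expression in parentheses is not zero, as one sees by putting
$\la=0$. This is a contradiction.
\end{proof}

\begin{prp}\label{sym}
If $A$ has a quantization, then it has a conformal quantization of
which $\sg$ is an automorphism.
\end{prp}
\begin{proof}
Let $m$ be a conformal quantization which is invariant under $\sg$
modulo $h^n$, with $n\ge1$. We compare $m$ with its transform under
$\sg$. By Proposition \ref{std} the odd part of $m_n$ is $d$-closed,
and its symbol $P$ is an odd homogeneous cocycle, which is zero if
$n=1$. Since $T$ is a multiple of $\hat\om$, the operators $T_{(0)}$
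and $T_{(1)}$ of $V$ are multiples of $\p$ and $L_0$, and so commute
with $\sg$. Hence $P_\la(T,W)$ is divisible by $\la^2$, and
$P=\delta Y$ by Lemma \ref{odd}.

If $n\ge2$, the change of variables $\exp(h^{n-1}Y)$ makes $P$ zero.
The odd part of $m_n$ is then of the form $dE$. We may replace $E$ by
its odd, weight-preserving component, and the change of variables
$1+h^nE$ makes $m_n$ invariant. Both changes preserve weights, so the
quantization stays conformal. Their product over all $n$ converges
$h$-adically.
\end{proof}

\section{The Jacobi identity on a Verma module}
Let $V$ be a quantization as in Proposition \ref{sym}. In this section
we turn its Jacobi identity into a system of linear equations.

Put $K=\C((h))$. Then $\bV=\bigoplus_rV_r\otimes_{\C[[h]]}K$ is a
graded vertex algebra over $K$, and $L=h^{-1}\hat\om$ is a conformal
vector, of some central charge $c\in K$. The ordered monomials in the
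derivatives of $L$ and $W$ form a basis of $\bV$, since up to powers of
$h$ they reduce to a basis of $A$. Thus $L$ generates the universal
Virasoro vertex algebra $U$ of central charge $c$. Odd elements have
weight at least $k$, so $W$ is primary, and it generates a Verma module
$U_1$ over $U$. Even elements of weight less than $2k$ belong to $U$.
In particular $W_{(j)}W\in U$ for all $j\ge0$.

Let $\mathfrak l$ be the Lie algebra spanned by the Virasoro algebra
and by \emph{commuting} elements $W_m$, with
\begin{equation*}
  [L_n,W_m]=(\ka n-m)W_{n+m}.
\end{equation*}
For $\D\in K$ let $M$ be its Verma module of central charge $c$,
generated by a vector $v$ with $L_0v=\D v$ and $W_0v=0$. The fields of
$U$ act on $M$. Writing $a_n=a_{(n+r-1)}$ for $a$ of weight $r$, we
define operators on $M$ by
\begin{equation*}
  G(l,m)=\sum_{j\ge0}\binom{l+\ka}{j}(W_{(j)}W)_{l+m},
\end{equation*}
where the products $W_{(j)}W$ are taken in $\bV$. In a $\bV$-module
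this would be the commutator of $W_l$ and $W_m$.

\begin{lma}\label{modes}
On $M$ we have $G(l,m)=-G(m,l)$ and
\begin{gather}
  [L_n,G(l,m)]=(\ka n-l)G(l+n,m)+(\ka n-m)G(l,m+n),\label{ward}\\
  [W_l,G(m,n)]+[W_m,G(n,l)]+[W_n,G(l,m)]=0.\label{jac}
\end{gather}
\end{lma}
\begin{proof}
The space $M$ is a module over the universal vertex algebra of
$\mathfrak l$ of central charge $c$. The parts of this vertex algebra
of degree $0$ and $1$ in $W$ are $U$ and $U_1$. Consider, in $\bV$, the
skew-symmetry of $[W_\la W]$ and the Jacobi identities for $(L,W,W)$
and $(W,W,W)$. They involve only the elements $W_{(j)}W\in U$, the
products of $U$, and the action of $U$ on $U_1$. Therefore they also
hold in the universal vertex algebra of $\mathfrak l$, with these
elements $W_{(j)}W$. Taking modes on $M$ gives the three formulas.
\end{proof}

The vector $G(l,m)v$ lies in the Virasoro Verma module generated by
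$v$, and its coefficients are polynomials in $\D$. We define
polynomials $p,g,\xi,\eta,\alpha,\beta,\gamma\in K[\D]$ by
\begin{align*}
  G(0,-1)v&=\ka p\,L_{-1}v,\\
  G(1,-2)v&=g\,L_{-1}v,\\
  G(0,-2)v&=\ka\,(\xi L_{-1}^2+\eta L_{-2})v,\\
  G(-1,-2)v&=k\ka\,(\alpha L_{-1}^3+\beta L_{-2}L_{-1}+\gamma L_{-3})v .
\end{align*}
Applying $L_1$ to the first line and using \eqref{ward}, we get
$G(1,-1)v=2\D p\,v$.

\begin{lma}\label{nonzero}
The polynomial $p$ is not zero.
\end{lma}
\begin{proof}
The classical limit \eqref{dih} shows that
\begin{equation*}
  W_{(0)}W=\nu_0\,\p(L^\ka)+\cdots,\qquad W_{(1)}W=2\nu_1L^\ka+\cdots,
\end{equation*}
where $\nu_0$ and $\nu_1$ both have leading term $h^k$, and the dots
stand for monomials with fewer than $\ka$ factors. For $j\ge2$ only
such monomials occur in $W_{(j)}W$. The zero mode of a monomial with
$r$ factors acts on $v$ by a polynomial in $\D$ of degree at most $r$.
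Hence the coefficient of $\D^\ka$ in $2\D p$ is
$2k\nu_1-2\ka\nu_0$, which has leading term $2h^k$.
\end{proof}

We first record what \eqref{ward} says about these polynomials.

\begin{prp}\label{wardeq}
The following identities hold in $K[\D]$:
\begin{gather}
  \xi=6(\D+1)\alpha+3\beta,\qquad \eta=2\D\beta+4\gamma,\label{e1}\\
  g=(4\D+2)\xi+3\eta-(k+1)p,\label{e2}\\
  (k-2)\bigl(6\D\xi+(4\D+\tfrac c2)\eta\bigr)
     =4\D\bigl(g-(k+1)p\bigr),\label{e3}\\
  k\ka\bigl((18\D+6)\alpha+(4\D+4+\tfrac c2)\beta+5\gamma\bigr)
     =(2k-1)g-2k\ka p.\label{e4}
\end{gather}
\end{prp}
\begin{proof}
By \eqref{ward} we have
\begin{align*}
  L_1G(-1,-2)v&=k\,G(0,-2)v,\\
  L_1G(0,-2)v&=\ka\,G(1,-2)v+(k+1)G(0,-1)v,\\
  L_2G(-1,-2)v&=(2k-1)G(1,-2)v-2k\,G(0,-1)v .
\end{align*}
Computing the left hand sides with the Virasoro relations gives
\eqref{e1}, \eqref{e2} and \eqref{e4}. Similarly,
\begin{align*}
  L_2G(0,-2)v&=2\ka\,G(2,-2)v,\\
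  L_1G(1,-2)v&=(k-2)G(2,-2)v+(k+1)G(1,-1)v .
\end{align*}
Eliminating $G(2,-2)v$ from these two equations gives \eqref{e3}.
\end{proof}

The Jacobi identity gives three further equations. Two of them relate
different values of $\D$; when no argument is written, it is $\D$.

\begin{prp}\label{jaceq}
The following identities hold in $K[\D]$:
\begin{gather}
  \begin{split}
  k\ka\bigl((k-2)(k-3)\alpha&+2(k-3)\beta+3\gamma\bigr)\\
    &=(k-2)(k-3)\xi+(2k-3)\eta-(k-3)p,
  \end{split}\label{j3}\\
  (k+1)\,p(\D+1)=k\ka\,\xi+(2k-1)\eta-g,\label{j1}\\
  \begin{split}
  2(\D+2)\,p(\D+2)&=2\D p-(k-2)g\\
    &\quad+k\ka\bigl(k\ka(k-2)\alpha+(2k-1)(k-2)\beta+(3k-2)\gamma\bigr).
  \end{split}\label{j2}
\end{gather}
\end{prp}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem for $\mathfrak l$ there is a
linear form $f$ on $M$ which vanishes on $L_{-j}M$ for all $j>0$ and
satisfies $f(W_{-n}v)=1$ for $n=1,2,3$. For $j>0$ and $x\in M$ we have
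\begin{equation}\label{rule}
  f(W_mL_{-j}x)=(\ka j+m)\,f(W_{m-j}x).
\end{equation}

Write $G(l,m)$ as a sum of ordered monomials in the $L_j$, with the
negative modes on the left. Only the monomials without negative modes
contribute to $f\circ G(l,m)$. There are none if $l+m<0$. For $G(1,-1)$
they add up to $2L_0\,p(L_0)$. For $G(0,1)$ they add up to
$\varphi(L_0)L_1$ for some polynomial $\varphi$. By \eqref{ward},
\begin{equation*}
  2\D\varphi(\D)v=G(0,1)L_{-1}v=-\ka\,G(1,-1)v,
\end{equation*}
so that $\varphi=-\ka p$.

We now apply \eqref{jac} to $v$ and evaluate $f$ on the result. For
$(l,m,n)=(0,-1,-2)$ we find
\begin{equation*}
  f\bigl(W_0G(-1,-2)v\bigr)-f\bigl(W_{-1}G(0,-2)v\bigr)
  +f\bigl(W_{-2}G(0,-1)v\bigr)=0 .
\end{equation*}
For $(l,m,n)=(1,-2,0)$ we use $L_1W_{-2}v=(k+1)W_{-1}v$ and find
\begin{equation*}
  -f\bigl(W_1G(0,-2)v\bigr)+\ka(k+1)\,p(\D+1)
  +f\bigl(W_0G(1,-2)v\bigr)=0 .
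\end{equation*}
For $(l,m,n)=(1,-1,-2)$ we find
\begin{equation*}
  f\bigl(W_1G(-1,-2)v\bigr)-f\bigl(W_{-1}G(1,-2)v\bigr)
  +2\D p(\D)-2(\D+2)p(\D+2)=0 .
\end{equation*}
When the remaining terms are evaluated by \eqref{rule}, these equations
become \eqref{j3}, \eqref{j1} and \eqref{j2}, respectively.
\end{proof}

\section{The obstruction}
We now take $k=7$ and solve the equations of the previous section.

\begin{thm}\label{main}
The Poisson vertex bracket
\begin{equation*}
  \{T_\la T\}=(\p+2\la)T,\quad
  \{T_\la W\}=(\p+7\la)W,\quad
  \{W_\la W\}=(\p+2\la)T^{6}
\end{equation*}
has no quantization. For every $N\ge2$, the bracket in $N$ variables
obtained from it by adjoining $N-2$ commuting Virasoro variables has no
quantization either.
\end{thm}
\begin{proof}
By Proposition \ref{red} it suffices to prove the first statement.
Suppose that a quantization exists. By Proposition \ref{sym} the
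results of Section~5 apply. Substituting \eqref{e1} and \eqref{e2} in
\eqref{e3}, \eqref{e4} and \eqref{j3}, we obtain
\begin{align*}
  64\D p&=12\D(\D+1)(8\D-11)\alpha+\D(32\D-5c-66)\beta
          -(32\D+10c)\gamma,\\
  188p&=(312\D^2-288\D-96)\alpha+(66\D-21c-90)\beta-54\gamma,\\
  2p&=60(\D-6)\alpha+(11\D-138)\beta-41\gamma .
\end{align*}
The determinant of the right hand side has leading term $96768\,\D^4$,
whatever the value of $c$. Hence $\alpha$, $\beta$ and $\gamma$ are
determined by $p$. Write $p=21\phi F_0$ with $\phi\in K(\D)$, where
\begin{align*}
  F_0&=384\D^4-(62c+20)\D^3+(2007c-1062)\D^2\\
     &\qquad-(50c^2+2491c-342)\D+300c^2+760c .
\end{align*}
By Lemma \ref{nonzero} we have $\phi\neq0$. Substitution shows that the
solution is
\begin{align*}
  \alpha/\phi&=3840\D^2-(300c-6840)\D-35c^2+21470c,\\
  \beta/\phi&=5760\D^3-(520c+25840)\D^2+(9880c-13680)\D-56240c,\\
  \gamma/\phi&=1152\D^4-(76c+20680)\D^3+(1906c+60684)\D^2\\
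     &\qquad-(11738c+14364)\D .
\end{align*}
Equations \eqref{e1} and \eqref{e2} then give
\begin{align*}
  \xi/(210\phi)&=192\D^3-(16c+64)\D^2-(c^2-746c)\D-c^2-190c,\\
  \eta/(84\D\phi)&=192\D^3-(16c+1600)\D^2+(326c+2564)\D-1898c-684,\\
  g/(21\phi)&=6912\D^4-(336c+17760)\D^3-(40c^2-17376c-37984)\D^2\\
     &\qquad+(340c^2+4472c-10944)\D-2420c^2-9880c .
\end{align*}
For $k=7$ the two remaining equations \eqref{j1} and \eqref{j2} read
\begin{align*}
  8\,p(\D+1)&=42\xi+13\eta-g,\\
  2(\D+2)\,p(\D+2)&=2\D p-5g+42(210\alpha+65\beta+19\gamma).
\end{align*}
They yield $p(\D+1)=21\phi F_1$ and $p(\D+2)=21\phi F_2$, with
\begin{align*}
  F_1&=384\D^4-(62c-1900)\D^3+(5c^2-893c+8558)\D^2\\
     &\qquad-(95c^2-26269c+3078)\D+250c^2-8740c,\\
  F_2&=384\D^4-(62c-3820)\D^3+(1527c+17178)\D^2\\
     &\qquad+(50c^2-46571c+150822)\D-650c^2+438900c .
\end{align*}
Thus $p(\D+1)/p(\D)=F_1/F_0$ and $p(\D+2)/p(\D)=F_2/F_0$. Using the
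first formula twice and comparing with the second, we arrive at the
polynomial identity
\begin{equation}\label{obs}
  F_1(\D)F_1(\D+1)-F_2(\D)F_0(\D+1)=0 .
\end{equation}

The coefficient of $\D^6$ on the left is $3840(c^2-532c+868)$. Hence $c$
is a root of $x^2-532x+868$. This polynomial is irreducible over $\Q$,
its roots being $266\pm16\sqrt{273}$. The constant term of \eqref{obs}
is $E(c)$, where
\begin{align*}
  E(x)&=(250x^2-8740x)(160x^2+16574x+7764)\\
      &\qquad-(438900x-650x^2)(250x^2+214x-356).
\end{align*}
Since $E$ has rational coefficients and $E(c)=0$, it is divisible by
$x^2-532x+868$. The latter changes sign between $x=1$ and $x=2$, so $E$
has a zero in that interval. But for $1<x<2$ the first of the four
factors in $E$ is negative and the other three are positive, so that
$E(x)<0$. This contradiction proves the theorem.
\end{proof}

\section{Examples}
In this section we test the equations of Section~5 on the two smaller
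odd values of $k$, where they can be compared with known results.

For $k=3$ the algebra $W_3$ has the properties used in Section~5, so
the equations must be solvable for every $c$. Indeed, they are
satisfied by
\begin{gather*}
  \alpha=0,\qquad\beta=1,\qquad\gamma=\D,\qquad\xi=3,\qquad\eta=6\D,\\
  g=18\D+\tfrac38(c+14),\qquad p=3\D+\tfrac3{32}(2-c).
\end{gather*}
Up to normalization, $2\D p$ is the familiar eigenvalue of
$[W_1,W_{-1}]$ on a highest weight vector of $W_3$.

For $k=5$ the elimination of Section~6 leads to \eqref{obs} with
\begin{align*}
  F_0&=144\D^4-(17c+458)\D^3+(240c+390)\D^2+\cdots,\\
  F_1&=144\D^4-(17c+26)\D^3+(c^2-64c-446)\D^2+\cdots,\\
  F_2&=144\D^4-(17c-406)\D^3+(168c-330)\D^2+\cdots .
\end{align*}
The coefficient of $\D^6$ in \eqref{obs} is now $288(c^2-268c-44)$.
Therefore a quantization of the bracket of the regular pentagon must
have central charge $134\pm60\sqrt5$. These are precisely the two
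irrational values for which an algebra with a primary generator of
weight $5$ is listed in \cite{bfk} and \cite{kw}.

\end{document}
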